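\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\PSp}{PSp}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\SO}{SO}
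\DeclareMathOperator{\POmega}{P\Omega}\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathscr C}
\newcommand{\ov}{\overline}
\newcommand{\mleq}{<_{\max}}

\title[Second maximal subgroups needing more than four generators]{Second maximal subgroups of almost simple groups which need more than four generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an almost simple group with alternating, classical or sporadic socle, and let $M$ be a maximal subgroup of a maximal subgroup $H$ of $G$. Medina Capilla proved that seven elements suffice to generate $M$ when $H$ is not parabolic. We determine the minimal number of generators of $M$ exactly whenever it exceeds four, with no restriction on $H$. It is the rank of the largest elementary abelian $2$-quotient of $M$, except for one class of subgroups of $\mathrm{P}\Omega_8^+(3)$ and an explicit family in $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$. The threshold four is best possible.
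\end{abstract}

\maketitle

\section{Introduction}

Write $d(X)$ for the least size of a generating set of a finite group $X$. Finite simple groups have $d(X)\le 2$ (see \cite{AG}), and subgroups near the top of the lattice of an almost simple group also need few generators. For maximal subgroups, Burness, Liebeck and Shalev \cite{BLS13} obtained the bound $6$. Lucchini, Marion and Tracey \cite{LMT} lowered it to the optimal value $5$, and found that the largest values are caused by elementary abelian $2$-quotients.

A subgroup $M$ of $G$ is \emph{second maximal} if $M\mleq H\mleq G$ for some $H$. For almost simple $G$ these subgroups were studied in \cite{BLS17}, where the bound $d(M)\le 12$ is given outside certain parabolic cases. Medina Capilla \cite{MC} recently proved that $d(M)\le 7$ if the socle of $G$ is alternating, classical or sporadic and $H$ is not parabolic. She also showed that $7$ is attained, and that the optimal bound for sporadic socles is $5$.

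Since the bound $7$ cannot be lowered, we ask instead for the value of $d(M)$. Let $d_2(M)$ be the rank of the largest elementary abelian $2$-quotient of $M$. This is a lower bound for $d(M)$, and we show that it is almost the only reason for $M$ to need more than four generators. Parabolic subgroups are allowed.

\begin{mainthm}\label{main}
Let $G$ be an almost simple group with alternating, classical or sporadic socle, and let $M\mleq H\mleq G$. If $d(M)\ge 5$, then one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $d(M)=d_2(M)$.
\item $G=\POmega_8^+(3)$, $H=3^{1+8}{:}L$ is the stabiliser of a totally singular $2$-space, and $M$ is conjugate to $3{:}L$. Here $d(M)=5$ and $|M/M'|=2$.
\item $\PSL_2(q)\le G\le \PGL_2(q)$ with $q=q_0^e$, where $e\ge 5$ and $s=(q-1)/(q_0-1)$ are primes, $H$ is a Borel subgroup and $|H:M|=s$. Here $d(M)=e$ if $M$ is abelian, and $d(M)=e+1$ otherwise.
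\end{enumerate}
Moreover, there are infinitely many such $M$ with $d(M)=4$ and $|M/M'|=2$.
\end{mainthm}

Outside cases (2) and (3) we therefore have
\[
d_2(M)\le d(M)\le \max\{4,d_2(M)\},
\]
and $4$ cannot be replaced by $3$. In particular, the bound $7$ of \cite{MC} drops to $4$ unless $M$ maps onto $C_2^5$, and in that event $d(M)$ can be read from $M/M'$.

The subgroups in (3) go back to \cite{BLS17}; whether $e$ can be arbitrarily large is an open problem in number theory. Case (2) appears to be new. The group $H$ in (2) has $d(H)=4$ and $|H/H'|=2$ (Example \ref{ex:D4}), so it is missing from the classifications of maximal subgroups with $d(H)\ge 4$ in \cite[Theorem 1]{LMT} and \cite[Theorem 2]{MC}. For this reason we do not use those classifications. We do not treat socles of exceptional Lie type, and leave open whether the same formula holds for them.

As in \cite{LMT,MC}, we start from the theory of crowns, which turns the problem into one of bounding $\dim H^1(M,A)/\dim A$ for irreducible modules $A$. However, we do not list the chief factors of $M$. Instead we observe that if this ratio is too large, then every $4$-generated subnormal subgroup of $M$ acts trivially on $A$. Together with a theorem of \cite{BLS13}, this disposes of most of $M$, and what remains is largely a question about abelian quotients.

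Section \ref{s:crowns} contains the cohomological tools, and Section \ref{s:first} the facts we need on maximal subgroups of almost simple groups. Section \ref{s:general} deals with maximal subgroups of extensions, products and wreath products. Theorem \ref{main} is proved for classical, alternating and sporadic groups in Sections \ref{s:classical}, \ref{s:alt} and \ref{s:spor}. The last of these relies on the machine computations of \cite{MC}.

\section{Crowns and first cohomology}\label{s:crowns}

All groups are finite. For a prime $\ell$, let $d_\ell(X)$ be the rank of $X/X'X^\ell$. The letters $A$ and $A'$ always denote irreducible modules over $\ov\F_\ell$, for some prime $\ell$. We call $A$ \emph{relevant} unless $\ell=2$ and $A$ is trivial. For an $X$-module $A$ and a normal section $N$ of $X$, put
\[
z(X,A)=\frac{\dim Z^1(X,A)}{\dim A},\qquad m(N,A)=m_X(N,A)=\frac{\dim \Hom_X(N,A)}{\dim A}.
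\]
Then $z(X,A)\le d(X)$. If $A$ is trivial then $z(X,A)=d_\ell(X)$, and otherwise $z(X,A)=1+\dim H^1(X,A)/\dim A$.

We use the following properties of $m$ without comment. It is subadditive along $X$-invariant series of $N$. It is at most the number of generators of $N/N'N^\ell$ as an $X$-module, hence at most $d_\ell(N)$. If $\ell=2$ and $A$ is relevant, then $\dim\Hom_X(N,A)\le\lfloor d_2(N)/2\rfloor$. Finally, if $Y\le X$, then $m_X(N,A)\le m_Y(N,A')$ for some composition factor $A'$ of $A|_Y$.

\begin{definition}
An $X$-module $A$ is \emph{bad} if it is relevant and $z(X,A)>4$. A group is \emph{good} if none of its maximal subgroups has a bad module.
\end{definition}

Let $A_0$ be the irreducible $\F_\ell X$-module underlying $A$. Let $\delta=\delta_X(A)$ be the number of complemented factors isomorphic to $A_0$ in a chief series of $X$. Then $X$ has a normal section isomorphic to $A_0^\delta$.

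\begin{lemma}\label{l:crown}
\begin{enumerate}[\upshape(1)]
\item If $X$ has at most $100$ non-abelian chief factors and $d(X)\ge5$, then $d(X)=\lceil z(X,A)\rceil$ for some $A$. If moreover $X$ has no bad module, then $d(X)=d_2(X)$.
\item If $A$ is bad, then $\delta\ge 4$ and $\delta>\frac52\dim A$. If also $X/C_X(A)$ is soluble, then $\delta>3\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{AG}, $\dim H^1(X,A)=\delta+\dim H^1(X/C_X(A),A)$. The last term is at most $\frac12\dim A$ by \cite{GH}, and it vanishes if $X/C_X(A)$ is soluble. This gives (2).

Part (1) is the crown formula of Dalla Volta and Lucchini \cite{DVL}; see \cite[Proposition 2.6]{LMT} and its proof. An abelian crown contributes $\lceil z(X,A)\rceil$. A crown with non-abelian factor $T^n$ cannot raise the number of generators above $s\geq2$ if its length is at most $|T|^{n(s-1)}/(2n|\Out(T)|)$, and this exceeds $100$ for $s\ge4$.
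\end{proof}

\begin{lemma}\label{l:sub}
Let $A$ be an $X$-module.
\begin{enumerate}[\upshape(1)]
\item If $N\unlhd X$ acts trivially on $A$, then $z(X,A)\le z(X/N,A)+m(N,A)$.
\item If a subnormal subgroup $N$ acts non-trivially on $A$, then $z(X,A)\le z(N,A')$ for a non-trivial constituent $A'$ of $A|_N$. Hence $z(X,A)=1$ if $N$ is nilpotent, and $z(X,A)\le d(N/Z(N))$ otherwise.
\item If $1\ne N\unlhd X$ acts faithfully on $A$, then $z(X,A)\le 3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the inflation--restriction sequence. For (2), let $N\le K\unlhd X$ with $N$ subnormal in $K$. Then $C_A(K)=0$, so $H^1(X,A)$ embeds in $H^1(K,A)$. The constituents of $A|_K$ are conjugate and so have the same value of $z$. Choose one on which $N$ is non-trivial and use induction. A nilpotent group has no cohomology on $A'$. If $Z(N)$ acts trivially on $A'$, then $m(Z(N),A')=0$ and (1) applies.

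In (3), $N$ centralises $C_X(A)$, so $m(C_X(A),A)=0$. Now use (1) and \cite{GH}.
\end{proof}

Thus \emph{a subnormal subgroup which is $4$-generated modulo its centre acts trivially on every bad module}. We use this constantly. An estimate written as ``$z\le a+b$'' is an application of Lemma \ref{l:sub}(1).

Call a group \emph{thin} if it is nilpotent and its Sylow subgroups of odd order are cyclic.

\begin{lemma}\label{l:thin}
Let $A$ be a relevant $X$-module. If $X$ has an abelian normal subgroup of rank at most $c$ with thin quotient, then $z(X,A)\le 1+c$. If $X$ is almost simple, or is a subgroup of $\Out(T)\times C_2$ with $T$ simple, or of $\Sym(4)\times C_f\times C_2$, then $z(X,A)\le2$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{l:sub}. The group $\Out(T)\times C_2$ is cyclic-by-thin unless it lies in $\Sym(4)\times C_f\times C_2$. In the latter group the quotient by $O_2(\Sym(4))$ is cyclic-by-thin, and its subgroups have $z=1$ when $\ell=2$. So $z\le 2+0$ for odd $\ell$, and $z\le1+1$ for $\ell=2$. For almost simple $X$, apply Lemma \ref{l:sub} to the socle.
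\end{proof}

We also need two elementary ways of generating a module.

\begin{lemma}\label{l:mod}
\begin{enumerate}[\upshape(1)]
\item Let $L=\langle K,x\rangle$ act on an abelian group $V$ with $V=[V,\langle x^L\rangle]$. Then $[V,x]$ generates $V$ as a $K$-module.
\item Let $V$ be an $\F_qY$-module, and suppose that the scalars induced by $Y$ generate a subfield of index $e$ in $\F_q$. If $V\otimes_{\F_q}\ov\F_q$ has a series whose factors are quotients of modules $U_i\otimes W_i$ with $U_i$ irreducible, then $m_Y(V,A)\le e\sum_i\dim W_i/\dim U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the $K$-submodule generated by $[V,x]$ is $L$-invariant, and $x$ is trivial on the quotient. In (2), $V\otimes_{\F_p}\ov\F_q$ is the sum of the Galois twists of $V\otimes_{\F_q}\ov\F_q$. The scalars show that $A$ occurs in at most $e$ of them. Also $\Hom_Y(U\otimes W,A)=\Hom_Y(U,W^*\otimes A)$, which has dimension at most $\dim W\dim A/\dim U$ when $U$ is irreducible.
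\end{proof}

\section{Maximal subgroups of almost simple groups}\label{s:first}

In this section $P$ is almost simple with socle $T$, $R$ is a core-free maximal subgroup of $P$, and $R_0=R\cap T$. We quote the following facts: $R_0\neq1$ \cite{AS}; $d(R_0)\le4$, and $R$ has at most three non-abelian chief factors \cite[Theorem 2 and Section 8]{BLS13}; and $d(R)\le5$ \cite{LMT,MC}.

\subsection{Classical and symmetric groups}

For a classical space $V$ with parameter $q=p^f$ we use the chain $\Omega\le I\le\Delta\le\Gamma\le\Sigma$ of \cite{KL,MC}. Here $I$, $\Delta$ and $\Gamma$ consist of isometries, similarities and semisimilarities, and $\Sigma$ also contains the inverse-transpose map $\iota$ in the linear case. Bars denote reduction modulo scalars. The group $\ov\Sigma/\ov I$ is thin, and so is $\ov\Sigma/\ov\Omega$ in the symplectic and orthogonal cases.

The group $I$ is soluble if $\dim V=1$ or if $I$ is one of
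\[
\Or_2^\pm(q),\quad \GL_2^\pm(q)\text{ or }\Sp_2(q)\ (q\le3),\quad \GU_3(2),\quad \Or_3(3),\quad \Or_4^+(2),\quad \Or_4^+(3).
\]
In these cases $\ov\Sigma$ is cyclic-by-thin or, modulo a normal subgroup of order at most $2$, lies in $\Sym(4)\wr\Sym(2)$ or $\AGL_2(3)$. Otherwise $I'$ is quasisimple or is $\SL_2(q)\circ\SL_2(q)$.

\begin{lemma}\label{l:class}
Let $K\le\Delta$ be normalised by $\Omega$.
\begin{enumerate}[\upshape(1)]
\item We have $d(K/Z(K))\le4$, $d_2(K)\le5$, and $d_\ell(K)\le2$ for odd $\ell$.
\item If $K\ge\Omega$, then $d_2(K)\le3$, and $d_\ell(K)\le1$ for odd $\ell$ unless $I$ is $\Or_2^+(q)$ or $\Or_4^+(3)$. In these two cases, an element which interchanges the two singular points, or the two factors $\SL_2(3)$, does not act as a scalar on a quotient $C_\ell^2$ of $K$.
\item If $\ov\Omega\le Y\le\ov\Sigma$ and $I\ne\Or_4^+(3)$, then $z(Y,A)\le2$ for relevant $A$.
\end{enumerate}
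\end{lemma}

\begin{proof}
If $I$ is insoluble, then $K$ is scalar or contains a component of $I$. The odd part of $\Delta/\Omega$ is cyclic, and $\ov\Delta/\ov\Omega$ is cyclic or lies in $D_8$. The claims follow, using Lemma \ref{l:thin} for (3). The soluble groups listed above are checked directly.
\end{proof}

\begin{lemma}\label{l:sym}
Let $J$ be $\Sym(t)$ or a maximal subgroup of it. Then $z(J,A)\le2$ for relevant $A$. Also $d_\ell(J)\le1$ for odd $\ell$, unless $J$ has a perfect transitive normal subgroup. If instead $J\mleq\Alt(t)$, then $z(J,A)\le3$ for relevant $A$ with $\ell=2$.
\end{lemma}

\begin{proof}
We apply the O'Nan--Scott Theorem. Lemma \ref{l:thin} covers almost simple $J$.

Let $J$ be of diagonal type with socle $S^k$. If $k\ge3$, a transposition of two factors has $|S|^{k-2}(|S|-1)/2$ cycles of length two, and so is even. Thus $J/S^k$ is $Y\times\Sym(k)$ with $Y\le\Out(S)$, or lies in $\Out(S)\times C_2$. Lemmas \ref{l:sub} and \ref{l:thin} give $z\le2$.

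The affine groups, and the groups $\Sym(a)\times\Sym(b)$ and $\Sym(a)\wr\Sym(b)$, are $2$-generated, and their abelianisations have cyclic odd part. Consider finally the even subgroups of the last two types, with $\ell=2$. We may assume that the subnormal alternating groups act trivially, and they have $d_2=0$. The quotient by them is a $2$-group or an extension of a cyclic module by $\Sym(b)$, so $z\le2+1$.
\end{proof}

\subsection{Parabolic subgroups}

\begin{lemma}\label{l:borel}
Let $T$ be classical. Let $X\le P$ be such that $X_0=X\cap T$ is a parabolic subgroup obtained by deleting at most two $P$-orbits of nodes. Then $X$ has no bad module of characteristic $p$. If $p$ is odd, then $d_p(X_0)\le1$, with equality only if $T=\PSp_n(3)$.
\end{lemma}

\begin{proof}
Let $UT_0\le X_0$ be a Borel subgroup. Let $U_i$ and $T_i$ be the root group and torus of the rank one subgroup at node $i$.

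Suppose first that $q>2$ or that $T$ is unitary. The $U_i$ generate $U$ \cite[Lemma 7]{How}, and $T_0$ is irreducible on each $U_i/\Phi(U_i)$. So for a linear character $\chi$ in characteristic $p$, the dimension of $H^1(UT_0,\chi)=\Hom_{T_0}(U,\chi)$ is at most the number of nodes affording $\chi$. The trivial character is afforded only by the end node of $\PSp_n(3)$ or $\PSU_{2m}(2)$. If $\chi$ is non-trivial on $T_j$, then only $j$ and its neighbours can afford it. If a branch node affords $\chi$, then $\chi$ is non-trivial on the tori of all three neighbours, so none of them affords it. Hence $\dim H^1(UT_0,\chi)\le3$.

Restriction to $UT_0$ is injective on cohomology. So $z(X_0,A')\le4$ for all $A'$ of characteristic $p$, and $d_p(X_0)\le1$ with equality only in the two cases named. Lemmas \ref{l:sub} and \ref{l:thin} finish this case.

Now let $q=2$, with $T$ not unitary. A Levi complement of $X_0$ has no non-trivial $2$-chief factors. Put $Q=O_2(X_0)$. If $T$ is not symplectic, then $Q/\Phi(Q)$ has one composition factor for each deleted node \cite{ABS}. So it has at most four, and at most two if $T=\Omega_n^-(2)$. If $T$ is symplectic, with Levi complement $\GL(V_1)\times\GL(V_2)\times\Sp(W)$, then the factors of $Q$ are
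\[
V_1\otimes V_2,\quad V_1\otimes V_2^*,\quad V_i\otimes W,\quad \Lambda^2V_i,\quad V_i\qquad(i=1,2),
\]
and no non-trivial module occurs more than five times. Non-trivial modules for $X_0$ have dimension at least $2$ unless $T=\Omega_n^-(2)$. Hence $X_0$ has no bad module in characteristic $2$. Finally, if $X_0$ acts trivially on a relevant $X$-module, then $X$ contains a triality, $d_2(X_0)\le4$, and $z\le2+2$.
\end{proof}

\subsection{Abelian quotients}

\begin{prop}\label{p:ab}
Let $X=T$, or let $T=\PSL_n^\pm(q)$ and $T\le X\le P\cap\PGL_n^\pm(q)$. Put $D=R\cap X$, and let $\ell$ be odd. Then $d_\ell(D)\le2$, unless $R$ has type $P_{k,n-k}$ in $\PSL_n(q)$ or type $P_{1,3,4}$ in $\POmega_8^+(q)$. In these cases $d_\ell(D)\le3$, and an element of $R$ inducing a non-trivial graph symmetry does not act as a scalar on a quotient $C_\ell^3$.

Consequently $m_R(R_0,A)\le2$ for every relevant $A$, in any characteristic.
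\end{prop}

\begin{proof}
The last statement follows from the others and $d(R_0)\le4$. If $R$ is almost simple, use Lemma \ref{l:thin}.

Let $R$ be parabolic. For $\ell=p$ use Lemma \ref{l:borel}; in an exceptional group of odd characteristic the Cartan subgroup acts non-trivially on every root group, so $d_p(D)=0$. For $\ell\ne p$, the $\ell$-part of $D/D'$ is generated by the tori at the deleted nodes, together with one more element if $X\neq T$. Three generators are needed only in the two named cases, and there a graph symmetry permutes three independent characters non-trivially.

For alternating $T$ the bound follows from the O'Nan--Scott Theorem, as in Lemma \ref{l:sym}. For sporadic and exceptional $T$, the remaining groups $R_0$ are known explicitly, and the bound is read from the lists in \cite{Atlas,W,DLP}, \cite[Theorem 8]{LS} and \cite[Tables 5.1 and 5.2]{LSS}. The same is true when $T$ is $\PSp_4(2^f)$ or $\POmega_8^+(q)$ and $P$ contains an exceptional graph automorphism; these lists are recalled in Section \ref{ss:graph}.

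There remain the geometric subgroups of classical groups \cite[Chapter 4]{KL}. Suppose that $R$ preserves a direct or tensor decomposition with two factors. Then a subgroup of index at most $2$ in $D$ is a quotient of a group between $\Omega(V_1)\times\Omega(V_2)$ and $\Delta(V_1)\times\Delta(V_2)$, and Lemma \ref{l:class}(2) gives the bound. Indeed a factor of type $\Or_2^+$ occurs only inside $I(V_i)$. On a factor $\Or_4^+(3)$ of a direct decomposition $D$ induces at least $\SO_4^+(3)$, and in a tensor decomposition such a factor is the only one to contribute.

If there are $t\ge3$ factors, then $D$ is a quotient of a group between $(Y\wr\Sym(t))'$ and $Y\wr\Sym(t)$, where $Y/Y'$ has cyclic odd part. It induces $\Sym(t)$ unless $Y/Y'$ is a $2$-group. So $d_\ell(D)\le1$. Each other type involves a single classical group and a cyclic group, each contributing at most one.
\end{proof}

\begin{lemma}\label{l:lin}
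Let $\PSL_k(q)\le Y\le \mathrm{P\Gamma L}_k(q)$ with $k\ge2$, and let $K$ be $Y$ or an irreducible maximal subgroup of $Y$.
\begin{enumerate}[\upshape(1)]
\item $z(K,A)\le2$ for every relevant $A$ of characteristic $p$.
\item $K\cap\PGL_k(q)$ is absolutely irreducible, unless $k=q=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear if $K\ge\PSL_k(q)$ or $Y$ is soluble.

For (1) we may assume that $K$ is geometric. In class $\C_6$ we have $K/O_r(K)$ essentially between $\Sp_{2m}(r)'$ and $\GSp_{2m}(r)$, up to a factor $C_2$, with $r\neq p$; Lemma \ref{l:sub} gives the bound. In the other classes let $N$ be the product of the groups $\Omega(V_i)$ attached to the structure preserved by $K$. These are $2$-generated, so we may assume that $N$ acts trivially. Modulo a normal $p'$-subgroup, $K/N$ lies in the product of a thin group and $\Sym(t)$, where $t=1$ outside $\C_2$ and $\C_7$. So $z(K/N,A)\le2$. If $m(N,A)\ne0$, then some $\Omega(V_i)$ is $\SL_2(3)$, $\Omega_3(3)$, $\SU_3(2)$ or $\Omega_4^+(3)$; in the last case $K\cap\PSL_4(3)=\Sym(4)^2$. Then $m(N,A)\le1$. Also $z(K/N,A)\le1$, because either $t=1$ or the normal $p'$-subgroup acts non-trivially.

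For (2), let $\mathcal E$ be the algebra spanned by the preimage of $K\cap\PGL_k(q)$. It is not scalar, and by Clifford's Theorem it is semisimple, with homogeneous components permuted transitively by $K$. If it is a proper subalgebra, then $K$ is its normaliser in $Y$, so $\mathcal E$ contains every element of $\SL_k(q)$ normalising it. If the natural module is not multiplicity-free, this fails for an element of the centraliser of $\mathcal E$. Otherwise $\mathcal E^\times$ has elements of every determinant, and it fails for an element permuting the components or inducing a field automorphism.
\end{proof}

\begin{lemma}\label{l:orth}
Let $T=\POmega_n^\pm(q)$ with $q$ odd and $n\equiv2\pmod4$, and let $\ov\Delta\le P\le\ov\Gamma$. Then $d_2(R\cap\ov\Delta)\le3$.
\end{lemma}

\begin{proof}
This is clear if $R$ is almost simple. Otherwise we go through Aschbacher's classes \cite{Asch,KL}, noting that $R$ contains similarities with non-square multiplier and that $\C_6$ and $\C_7$ are empty. The similarity group of an even-dimensional orthogonal space has derived group $\SO$. So the characters of order $2$ are generated by the multiplier and at most two others. These are the determinants on the two factors for types $P_k$ and $\Or_a\perp\Or_b$. For $\Or_a\wr\Sym(t)$ with $a$ even they are the determinant and the sign. For $\Or_{n/2}(q)^2$ they are the determinant and the spinor norm.

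In type $\Or_a\otimes\Or_b$ one of $a,b$ is odd, which gives $2+1$. Type $\GL_{n/2}(q).2$ and the quadratic field extension types, where $n/2$ is odd, also give $2+1$. Lemma \ref{l:class}(2) covers subfields and field extensions of odd degree.
\end{proof}

\section{Maximal subgroups of extensions and products}\label{s:general}

In this section $H$ is a finite group, $M\mleq H$, and $E=E(H)$ is the product of the components of $H$.

\subsection{Components}

Suppose that $M\not\ge E$. Then $ME=H$ and $Z(E)\le M$. By \cite{AS} (see also \cite[Section 3]{MC}), one of the following holds.
\begin{enumerate}[(a)]
\item $(M\cap E)/Z(E)$ is a direct product of non-abelian simple groups, possibly trivial.
\item There is an $H$-orbit $L_1,\dots,L_j$ of components such that $M\cap E$ is the product of the other components and the groups $R_i=M\cap L_i$. Put $M_1=N_M(L_1)$ and $T=L_1/Z(L_1)$. Then $M_1$ induces a core-free maximal subgroup $R$ of $\Aut_H(T)$, and $R_1/Z(L_1)=R_0$ is self-normalising in $T$.
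\end{enumerate}

\begin{lemma}\label{l:comp}
Let $A$ be a relevant $M$-module.
\begin{enumerate}[\upshape(1)]
\item If $A$ is bad, then $M\cap E$ acts trivially on $A$.
\end{enumerate}
Suppose that $M\not\geq E$ and that $M\cap E$ acts trivially, so that $A$ is an $H/E$-module.
\begin{enumerate}[\upshape(1),resume]
\item In case \textup{(a)}, $m(M\cap E,A)\le m(Z(E),A)$.
\item In case \textup{(b)}, $\Hom_M(M\cap E,A)$ embeds in $\Hom_{M_1}(R_1,C_A(C_H(L_1)))$.
\item In case \textup{(b)}, if all composition factors of $A|_{M_1}$ are relevant, then $m(M\cap E,A)\le2+m(Z(E),A)$. This hypothesis holds if $\ell$ is odd, or if $H$ induces a $2$-group on its components.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d(R_0)\le4$, the group $M\cap E$ is generated by subnormal subgroups of $M$ which are $4$-generated modulo their centres. This gives (1), and (2) is clear.

In (b), a homomorphism is determined by its restriction to $R_1$. Let $x\in M\cap EC_H(L_1)$. Then $x$ induces on $L_1$ an inner automorphism normalising $R_1$, hence one induced by $R_1$. So $x$ centralises $R_1/R_1'$, and (3) follows.

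Part (4) follows from Proposition \ref{p:ab}. For its last claim, note that when $\ell=2$ a normal subgroup of $2$-power index has no fixed points on $A$.
\end{proof}

\begin{corollary}\label{c:easy}
Suppose that $H$ induces a $2$-group on its components, and that $z(Y,A)+m_Y(Z(E),A)\le2$ for all $Y\le H/E$ and all relevant $Y$-modules $A$. Then $H$ is good. In particular, almost simple groups are good.
\end{corollary}

\subsection{Extensions and products}

\begin{definition}
A group $P$ is \emph{standard} if, modulo a normal subgroup of order at most $2$, one of the following holds.
\begin{enumerate}[(S1)]
\item $P$ is cyclic-by-thin, or is a subgroup of $\Sym(4)\wr\Sym(2)$ or of $\AGL_2(3)$.
\item $T^j\le P\le\Aut(T)\wr\Sym(j)$ with $T$ non-abelian simple, $P$ induces a $2$-group on the factors, and $P/(P\cap X^j)$ is thin. Here either $X=T$, or else $T=\PSL_n^\pm(q)$, $X=\PGL_n^\pm(q)$, $j\le2$ and $P$ is transitive on the factors.
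\end{enumerate}
\end{definition}

Every group between $\ov\Omega$ and $\ov\Sigma$, in any dimension, is standard. So are $\Alt(k)$ and $\Sym(k)$.

\begin{lemma}\label{l:std}
Let $P$ be standard, and let $K$ be $P$ or a maximal subgroup of $P$. If $A$ is a relevant $K$-module on which $K\cap E(P)$ acts trivially, then $z(K,A)\le3$.
\end{lemma}

\begin{proof}
A normal subgroup of order $2$ can be ignored, by Lemma \ref{l:sub}. A subgroup of $\Sym(4)\wr\Sym(2)$ or $\AGL_2(3)$ is soluble and has $\delta\le2$. With Lemma \ref{l:thin} this settles (S1).

In (S2), put $K_0=K\cap T^j$ and $K_1=K\cap X^j$. Then $K_1/K_0$ is abelian of rank at most $2$, so we may assume that $K_0$ is not perfect. We have $m(K_0,A)\le2$ by Lemma \ref{l:comp}(4). If $K_1$ acts non-trivially, then $z(K/K_0,A)=1$. The same holds if $\ell=2$, since the $2$-chief factors of $K/K_0$ are central.

Otherwise $z(K,A)\le1+m(K_1,A)$ with $\ell$ odd, and we need $m(K_1,A)\le2$. This is Proposition \ref{p:ab}, unless $j=2$ and $X\ne T$. In that case $K_1$ is subdirect in $D\times D$ and contains $R_0\times R_0$, with $D$ as in Proposition \ref{p:ab}. As $D/R_0$ is cyclic, $D'=[D,R_0]$. So $K_1'=D'\times D'$, and $K_1/K_1'$ embeds in the induced module $(D/D')^2$. By Proposition \ref{p:ab}, the $\ell$-part of this module is $2$-generated over a Sylow $2$-subgroup of $K$. The action is coprime, so its submodules are $2$-generated too.
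\end{proof}

\begin{corollary}\label{c:cyc}
A cyclic-by-standard group is good and has no bad module.
\end{corollary}

\begin{proof}
Lemmas \ref{l:comp}(1) and \ref{l:std} give $z\le3+1$.
\end{proof}

\begin{prop}\label{p:prod}
Let $N_1,N_2$ be commuting normal subgroups of $H$. Suppose that each $P_i=H/N_{3-i}$ is standard, with $E(P_i)$ the image of $E(N_i)$. Assume the following, for all relevant $A$.
\begin{enumerate}[\upshape(i)]
\item $d(N_i/Z(N_i))\le4$ and $m_H(N_i,A)\le1$ for $i=1,2$.
\item Every normal subgroup $K$ of $H$ inside $N_1$ satisfies the bounds of Lemma \ref{l:class}\textup{(1)}.
\item $z(Y,A)\le2$ for every subgroup $Y$ of $P_2$ containing the image of $N_2$.
\end{enumerate}
Then $H$ is good. Moreover, \textup{(i)} for a single $i$ implies that $H$ has no bad module.
\end{prop}

\begin{proof}
Suppose that $M$ contains $N_i$ but not $N_{3-i}$. Then $M/N_i\mleq P_{3-i}$, and $M$ induces the same automorphisms on $N_i$ as $H$ does. Lemmas \ref{l:comp}(1) and \ref{l:std} give $z\le3+1$. The same estimate applies to $H$ itself.

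If $M$ contains both $N_i$ or neither, then $K=M\cap N_1$ is normal in $H$, and $M/K$ is a group $Y$ as in (iii). So $z\le2+2$.
\end{proof}

\subsection{Wreath products}

Let $X$ be a classical isometry group, an almost simple group $\ov\Delta$, or a symmetric group. Let $X\unlhd P$ with $P/X$ thin, where $P\le\Sigma$, $P\le\ov\Sigma$ or $P=X$ respectively. For an abelian group $C$, write $\del(C^t)$ for the group of tuples with sum zero.

\begin{prop}\label{p:wr}
Let $H\le P\wr\Sym(t)$, where the $t$ coordinates of each element of $H$ are congruent modulo $X$. Suppose that $H^\circ=H\cap(X\wr\Sym(t))$ contains $(X\wr\Sym(t))'$ and maps onto $\Sym(t)$. Let $M\mleq H$. If $t=2$, assume that $X$ is a soluble isometry group and that $M\not\le P^2$. Then $M$ has no bad module.
\end{prop}

\begin{proof}
Suppose that $A$ is bad. Put $B=H\cap X^t$, $F=(X')^t$ and $C=X/X'$. Then $\del(C^t)\le B/F\le C^t$, and $H/B=\Theta\times\Sym(t)$ with $\Theta$ thin. If $t\ge3$, then $B$ projects onto every pair of coordinates and $B'=F$.

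Let $c=d_\ell(X)$ and $a=d_\ell(X')$. The list of groups $X$ shows that $d(X')\le4$, that $P$ induces a $2$-group on $O_2(C)$, and that
\[
c\le1,\ \ a+c\le2\quad(\ell\text{ odd});\qquad\quad c\le2,\ \ a+c/2\le2\quad(\ell=2).
\]
Put $\beta=2+c$ for odd $\ell$, and $\beta=(3+c)/2$ for $\ell=2$. Then $\beta\le3$ and $\beta+a\le4$.

We claim that if $Y\le H/F$ maps onto $H/B$, then
\begin{equation}\label{e:beta}
z(Y,A')\le\beta\quad\text{for all relevant }A'\text{ of characteristic }\ell.
\end{equation}
Let $\Lambda=Y\cap C^t$, which we may assume acts trivially. Then $[\Lambda,\Sym(t)]=\del(C_1^t)$, where $C_1$ consists of the differences of coordinates of elements of $\Lambda$. The quotient of $\Lambda$ by this subgroup is a section of $C\times C_1$.

If $\Sym(t)$ acts trivially on $A'$, then $z\le1+2c$ for odd $\ell$, and $z\le1+0$ for $\ell=2$. Otherwise a homomorphism $\Lambda\to A'$ is determined by its values on the elements $(x,-x,0,\dots,0)$ with $x\in C_1$, so $z\le2+c$. If $\ell=2$, these values are fixed by $\Sym(2)\times\Sym(t-2)$. Two conjugates of this subgroup generate $\Sym(t)$, so $m(\Lambda,A')\le c/2$; also $z(H/B,A')\le3/2$. This proves \eqref{e:beta}.

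\smallskip
\emph{Case 1: $M\ge B$.} Here $t\ge3$, and $F$ acts trivially on $A$. Suppose that $B$ acts non-trivially, and let $\chi$ be a linear character of $B$ in $A$. Write $X_i$ for the $i$th coordinate subgroup. If $\Hom_B(X_i',\chi)\ne0$, then $\chi$ factors through the $i$th projection, and this can happen for only one $i$. So $z(M,A)\le z(B,\chi)\le1+a$. Hence $B$ acts trivially.

Let $J$ be the image of $M$ in $\Sym(t)$. Some orbit of $J$ on pairs forms a connected graph, as one sees separately for intransitive, imprimitive and primitive $J$. So $m(\del(C^t),A)\le c$; this argument is from \cite[Lemma 2.6]{BLS17} and \cite[Section 5.2]{MC}. The quotient of $B/F$ by $\del(C^t)$ contributes at most $1$ for odd $\ell$, and nothing for $\ell=2$. Thus $m(B,A)\le2$.

By Lemma \ref{l:sym}, $z(M/B,A)\le2$ unless $A$ is trivial and $J$ has a perfect transitive normal subgroup $S$. In that case $z(M/B,A)\le3$. But then the $S$-coinvariants of $\del(C^t)$ are a quotient of $H_1(S,C)=0$, so $m(B,A)\le1$. Either way $z\le4$.

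\smallskip
\emph{Case 2: $M\ge F$ and $M\not\ge B$.} By \eqref{e:beta}, $z\le\beta+a\le4$.

\smallskip
\emph{Case 3: $M\not\ge F$ and $X$ is soluble.} By maximality, $M\cap F$ is either subdirect in $F$ or the product of its projections.

Suppose that it is subdirect, so that $M\cap B$ is subdirect in $X^t$. If $t\ge3$, each projection of $M\cap B$ to $X^2$ maps onto $C^2$, and so is surjective by Goursat's Lemma. Taking iterated commutators gives $M\ge\gamma_{t-1}(X)^t$. Modulo this subgroup $B$ is nilpotent, so $(M\cap B)B'=B$ forces $M\ge B$, a contradiction.

If $t=2$, then $M\cap B$ is an extension of a normal subgroup $K$ of $X$ by $X$, and $M/(M\cap B)$ is thin. Here $d(X)\le2$ and $m(K,\,\cdot\,)\le2$ by Lemma \ref{l:class}(1). So $z\le2+2$ if $M\cap B$ acts non-trivially, and $z\le1+1+2$ otherwise.

Thus $M\cap F\cong K^t$, where $K$ is maximal among the proper subgroups of $X'$ invariant under the stabiliser in $M$ of a coordinate. In particular $K$ is normalised by a supplement $D$ to $X'$ in $X$. Either $K$ is cyclic or $(X',K)$ is one of
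\begin{gather*}
(\Alt(4),2^2),\quad(\SL_2(3),Q_8),\quad(\SU_3(2),3^{1+2}{:}2),\quad(\SU_3(2),3\times Q_8),\\
(\Omega_4^+(3),2\times3^2),\quad(\Omega_4^+(3),2^{1+4}),\quad(\Omega_4^+(3),2^{1+4}{:}3).
\end{gather*}
In each case $d(K)\le4$ and $K/K'$ is a cyclic $D$-module. So $z\le\beta+1\le4$.

\smallskip
\emph{Case 4: $M\not\ge F$ and $X$ is insoluble.} Here $t\ge3$ and $B/E$ is nilpotent, so $M\not\ge E$. The group $F/E$ is trivial or a $2$-group inside $(B/E)'$, so \eqref{e:beta} gives $z(H/E,A)\le3$. The components have cyclic centres and are permuted transitively by $H^\circ$, so $m(Z(E),A)\le1$. By Lemma \ref{l:comp}(2) we are therefore in case (b).

Suppose that $B$ acts non-trivially on $A$, or that $\ell=2$ and $H^\circ$ acts trivially. Then $z(H/E,A)=1$ and Lemma \ref{l:comp}(4) applies, giving $z\le1+3$. So $A$ is a module for $\Theta\times\Sym(t)$, and $\Sym(t)$ acts non-trivially if $\ell=2$.

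After conjugating in $E$ we have $M\cap E=K^t$ for some $K\le X^{(\infty)}$. With $D=N_X(K)$ we get $M\cap H^\circ=H^\circ\cap(D\wr\Sym(t))$. The abelianisation of $M\cap B$ then lies between $\del((D/D')^t)$ and $(D/D')^t$. For odd $\ell$ we have $d_\ell(D)\le3$ by Proposition \ref{p:ab}: the scalars add at most one to the rank, and in type $P_{k,n-k}$ the three determinants generate all characters. Also $d_2(D)\le1+4+2$, where the terms come from $Z(X^{(\infty)})$, $K/Z(X^{(\infty)})$ and $X/X^{(\infty)}$.

If $\Sym(t)$ acts trivially, then $\ell$ is odd and every invariant homomorphism kills the deleted subgroup. So $z\le1+d_\ell(D)\le4$.

Otherwise, as $m(M\cap E,A)>0$, Lemma \ref{l:comp}(3) shows that $\Sym(t-1)$ fixes a non-zero vector of $A$. So $\ell\nmid t$, and $A|_{\Sym(t)}$ is a multiple of the deleted permutation module, whose first cohomology vanishes by Shapiro's Lemma. Homomorphisms $M\cap B\to A$ extend to $D^t$, and the first coordinate maps into $C_A(\Sym(t-1))$. Hence
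\[
z(M,A)\le1+d_\ell(D)/(t-1).
\]
This forces $t=3$, $\ell=2$, $d_2(D)=7$ and equality throughout. Then $X$ is orthogonal of even dimension at least $6$ with $q$ odd, and $M_1$ centralises $D/D^2\cong C_2^7$. In particular $M_1$ centralises $X/X'$, so it induces no similarity with non-square multiplier, and $R/\ov D$ is cyclic. Thus $R/\ov D^2$ is abelian and contains $C_2^6$. This contradicts $d(R)\le5$.
\end{proof}

\subsection{Reduction of Theorem \ref{main}}

Let $M\mleq H\mleq G$ be as in Theorem \ref{main}. The group $H$ has at most three non-abelian chief factors. The simple direct factors of each one either number at most four, or are permuted, singly or in pairs, by an alternating or symmetric group. So $M$ has at most eight orbits on them.

In a chief series through its core, $M$ covers all factors of $H$ but one. By (a) and (b), that one contributes at most three non-abelian chief factors to $M$. So Lemma \ref{l:crown}(1) applies to $M$, and it remains to show that \emph{$M$ has a bad module only in cases \textup{(2)} and \textup{(3)}}. By Corollary \ref{c:easy}, we may assume that $H$ is not almost simple. We write $G_0$ for the socle of $G$, and put $H_0=H\cap G_0$ and $M_0=M\cap G_0$.

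\section{Proof of Theorem \ref{main}: classical groups}\label{s:classical}

Let $V$ be the natural module of $G_0$ and let $n=\dim V$. As usual, we take $n\ge3$, $4$ or $7$ in the unitary, symplectic or orthogonal case, and we regard $\Sp_4(2)'$ as $\PSL_2(9)$. Until Section \ref{ss:graph} we assume that $G\le\ov\Sigma$. Then $H$ lies in one of the classes $\C_1,\dots,\C_8$ \cite{Asch}, whose structure is given in \cite[Chapter 4]{KL}.

\subsection{Classes $\C_3$, $\C_5$ and $\C_8$}

Here $H$ maps, with cyclic kernel, onto a group between $\ov\Omega$ and $\ov\Sigma$ for another classical space. The same holds for type $\GL_{n/2}.2$ in $\C_2$ and type $\Sp_{n-2}$ in $\C_1$. So $H$ is good by Corollary \ref{c:cyc}.

\subsection{Classes $\C_1$, not parabolic, and $\C_4$}\label{ss:C1}

Here $H$ preserves a decomposition $V_1\oplus V_2$ or $V_1\otimes V_2$ into non-similar spaces. Let $N_i$ be the kernel of $H\to\ov\Sigma(V_{3-i})$. It is the image of a group between $\Omega(V_i)$ and $\Delta(V_i)$. Number the spaces so that $V_2$ is not of type $\Or_4^+(3)$.

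If $V_i$ has type $\Or_2^+(q)$ or $\Or_4^+(3)$, then $H$ contains an interchanging element as in Lemma \ref{l:class}(2). In $\C_1$ this is because $H$ induces $I(V_i)$. In $\C_4$, the group $H$ would otherwise lie properly in the stabiliser of a tensor decomposition with a $2$-dimensional factor. So Lemma \ref{l:class} supplies the hypotheses of Proposition \ref{p:prod}, and $H$ is good.

The next example proves the last assertion of Theorem \ref{main}.

\begin{example}
Let $n=9+3j$ with $j\ge3$, and let $G=\PGL_n(4)\langle\iota\rangle$. Let $H$ and $M$ be the stabilisers of direct decompositions with dimensions $(3,n-3)$ and $(3,6,3j)$. Then $M\mleq H\mleq G$ by \cite{KL}. Scalars have determinant $1$ on each summand, so $M/E(M)\cong3^3{:}2$, with $\iota$ acting by inversion. Hence $|M/M'|=2$ and $d(M)\ge4$. As $H$ is good, $d(M)=4$.
\end{example}

\subsection{Classes $\C_2$ and $\C_7$}

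Let $V_1,\dots,V_t$ be the factors permuted by $H$. Put $X=I(V_1)$ in $\C_2$, and $X=\ov\Delta(V_1)$ in $\C_7$.

Suppose that $t=2$. If $H$ fixes both factors, argue as in Section \ref{ss:C1}. If $M$ is the subgroup of index $2$ fixing them, apply the last statement of Proposition \ref{p:prod} to $M$. If $X$ is insoluble and $H$ interchanges the factors, then $H$ is cyclic-by-standard; this includes type $\Or_{n/2}(q)^2$. So when $t=2$ we may assume the extra hypotheses of Proposition \ref{p:wr}.

In $\C_2$, replace $H$ by the group of its lifts to $\Sigma$ whose multipliers have $2$-power order. This group maps onto $H$, and is thin modulo isometries. By \cite[Sections 4.2 and 4.7]{KL}, Proposition \ref{p:wr} now applies, except in two cases where $H^\circ$ may induce only $\Alt(t)$.

The first is type $\Or_1(p)\wr\Sym(n)$. Here $M\cap C_2^n$ is trivial, diagonal, deleted or everything, and it has $m\le1$ as in Case 1 above. The image $J$ of $M$ in $\Sym(n)$ has $z(J,A)\le3$ for $\ell=2$ by Lemma \ref{l:sym}, and $z(J,A)\le4$ for odd $\ell$ by Corollary \ref{c:easy}. So $H$ is good.

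The second is type $\Or_m^\pm(q)\wr\Sym(3)$ in $\C_7$, with $q$ odd and $m\equiv2\pmod4$. Use the notation of Proposition \ref{p:wr}. Now $X/X^{(\infty)}$ has order dividing $8$, and $H/B\le\Theta\times\Sym(3)$. So subgroups of $H/E$ have $z\le2$ for odd $\ell$, and have at most three non-trivial $2$-chief factors. By Lemma \ref{l:comp}, a bad module must arise in case (b), with $\ell=2$ and $\Alt(3)$ acting non-trivially. As in Case 4, a homomorphism $M\cap B\to A$ is determined on $\del((D/D')^3)$. Hence $z\le1+d_2(D)\le4$ by Lemma \ref{l:orth}.

\subsection{Parabolic subgroups}\label{ss:par}

Write $H=QL$, where $Q$ is the unipotent radical and $L\cong H/Q$. Let $K$ be the image of $M$ in $L$. If $H$ has type $P_k$, let $U$ be the $k$-space it fixes. Put $W=V/U$ in the linear case, where by duality we take $k\ge n/2$, and put $W=U^\perp/U$ otherwise. If $H$ has type $P_{k,n-k}$, let $U,W,U'$ be the factors of the corresponding flag. Let $S_1$ and $S_2$ be the normal subgroups of $L$ given by $\SL(U)$, or $\SL(U)\times\SL(U')$, and by $\Omega(W)$.

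The group $Q$ has an $H$-invariant subgroup $Z$ with $Q/Z\cong U\otimes W^*$; in type $P_{k,n-k}$ there is a second summand $W\otimes U'^*$. The group $Z$ is trivial, or $U\otimes U'^*$, or the space of Hermitian, symmetric or alternating $k\times k$ matrices. If $W\ne0$ then $Z=Q'$, except in symplectic groups of characteristic $2$, where $Z/Q'$ is a twist of $U$. In all cases $Q$ contains at most three chief factors of $H$.

\begin{lemma}\label{l:levi}
The group $L$ is good and has no bad module.
\end{lemma}

\begin{proof}
If $W=0$, use Corollary \ref{c:cyc}. Otherwise let $N_1$ consist of the linear elements which are scalar on $W$, and $N_2$ of those which are scalar on $U$ and on $U'$. Both quotients $L/N_i$ are standard.

In type $P_{k,n-k}$ we have $N_1\le\GL(U)\times\GL(U')$ and $N_2\le\GL(W)\times\GL_1(q)$. A graph automorphism has two distinct eigenvalues on any quotient $C_\ell^2$ of $N_i$ with $\ell$ odd. So Proposition \ref{p:prod} applies.

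In type $P_k$ we have $N_1\le\GL(U)$ and $N_2\le\Delta(W)$. If $W$ has type $\Or_2^+$, then $H$ interchanges its singular points, by maximality. So Lemma \ref{l:class} and Proposition \ref{p:prod} apply unless $W$ has type $\Or_4^+(3)$.

In that case conditions (ii) and (iii) hold with the indices exchanged, and (i) can fail only for $N_2$ and $\ell=3$, where $m\le2$. This matters only for a maximal subgroup which contains $N_2$ and has maximal image $R$ in $L/N_2\le\PGL_k(3)$. For $A$ trivial on $R\cap E(L/N_2)$ we have $z(R,A)\le2$, by Lemmas \ref{l:borel} and \ref{l:lin}, or because $R\le\Sym(4)$. So $z\le2+2$.
\end{proof}

\begin{example}\label{ex:D4}
Let $G=\POmega_8^+(3)$ and $H=P_2$. Then $L$ is generated by three commuting groups $\SL_2(3)$, for the simple roots $\alpha_1,\alpha_3,\alpha_4$, and by $h=h_{\alpha_2}(-1)$. The element $h$ inverts the three root groups. It also inverts the highest root group $Z$, which is centralised by each $\SL_2(3)$. So $H$ maps onto $3^3{:}2$ and $ZL$ maps onto $3^4{:}2$, with $h$ acting by inversion.

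As $L$ is irreducible on $Q/Z$, we have $ZL\mleq H$. Lemma \ref{l:crown} gives $d(H)=4$ and $d(ZL)=5$, and both groups have abelianisation $C_2$. The centre of $L$ inverts $Q/Z$, so every maximal subgroup of $H$ not containing $Q$ is conjugate to $ZL$.
\end{example}

\begin{prop}\label{p:par}
If $M$ has a bad module $A$, then case \textup{(2)} or \textup{(3)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Lemma \ref{l:levi}, $\ell=p$ and $m(M\cap Q,A)>0$. By Lemma \ref{l:borel}, $M$ contains no Borel subgroup of $G_0$.

\smallskip
\emph{Case 1: $M\not\ge Q$.} Then $K=L$, and $M\cap Q$ is normal in $H$ and contains at most two chief factors of $M$. Relevant $p$-chief factors of $L$ come only from field automorphisms, from a factor $\SU_3(2)$, or from factors of type $A_1(3)$. Unless there is a factor $A_1(3)$, we get $\delta\le3$.

So $q=3$. There are at most three such factors, so $\delta\le5$ and $\dim A=1$. Now $S_1S_2$ has no $1$-dimensional composition factor on $Q/Z$. Hence $|Z|=3$ and there are exactly three factors $A_1(3)$, which means that $G_0=\POmega_8^+(3)$ and $H$ has type $P_2$. Since $M$ acts by scalars on the section $3^4$, the group $G$ induces no graph symmetry, and its diagonal elements satisfy $\alpha_1=\alpha_3=\alpha_4$. Such elements are inner. So $G=G_0$, and (2) holds by Example \ref{ex:D4}.

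From now on $M\ge Q$, so that $K\mleq L$ and $z(K,A)+m(Q/Q',A)>4$.

\smallskip
\emph{Case 2: $H_0$ is a Borel subgroup.} Then $G_0$ is $\PSL_2(q)$, $\PSU_3(q)$ or $\PSL_3(q)$, and $z(K,A)\le1$. The intersection $T_1$ of $K$ with the Cartan subgroup of $G_0$ has prime index $s$. Indeed the Cartan subgroup has an $L$-invariant series with cyclic factors.

Identify a simple root group, modulo its Frattini subgroup, with a field. Let the scalars induced on it by the inner-diagonal elements of $K$ generate the subfield $\F_{q_0}$, of index $e$. For $\PSL_3(q)$ the group $K$ interchanges the two simple root groups. So in all cases $m\le e$, and $e\ge4$. Put $N=(q_0^e-1)/(q_0-1)$.

For $\PSL_3(q)$, the images of $T_1$ under the two simple roots are equal, and they are proper, so they have index $s$. Thus $|T_1|=(q-1)^2/(s(3,q-1))$ divides $(q-1)^2/s^2$. So $s=3$, which is not divisible by $N$.

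For $\PSU_3(q)$, the number $N$ divides $s(3,q+1)$. If $e$ is even, then $N=(q+1)\cdot(q-1)/(q_0-1)$. If $e$ is odd, then $q_0=x^2$ and $N=\frac{x^e-1}{x-1}\cdot\frac{x^e+1}{x+1}$. Neither product can divide $s(3,q+1)$.

For $\PSL_2(q)$, the number $N$ divides $2s$. So $e$ is an odd prime and $N=s$. The primality of $N$ forces $f$ to be a power of $e$. If $G\not\le\PGL_2(q)$, then $K$ has an element inducing a generator of $\mathrm{Gal}(\F_q/\F_{q_0})$. Its minimal polynomial on $Q$ over $\F_{q_0}$ has degree $e$, so $Q$ is a cyclic module, a contradiction. Hence $G\le\PGL_2(q)$ and $M=\F_{q_0}^e{:}K$, where $K$ consists of scalars generating $\F_{q_0}$. This is (3).

\smallskip
In the remaining cases we use the cyclic normal subgroup $C$ of $L$ consisting of the block matrices $\mathrm{diag}(\lambda I_k,I_{n-2k},\lambda^{-1}I_k)$ with $\lambda$ a square in $\F_q^\times$. It is defined except in linear type $P_k$ with $n\ne2k$. If $q\ge4$ and $K$ fails to contain a perfect $S_i$, then $C\le K$, since otherwise $L=KC$ and $K\ge L^{(\infty)}$. The squares generate $\F_q$, and so do the fourth powers unless $q=9$.

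\smallskip
\emph{Case 3: $k\ge2$ and $K\ge S_1$.} As $Q=[Q,S_1]$, we have $z(K,A)\le d(S_1)=2$. It suffices to show that $m(Q,A)\le2$. If $W=0$, then $Q$ has at most two composition factors under $S_1$.

Let $W\ne0$. The additive span of $\SL(U)$ is $\End(U)$. So each summand of $Q/Z$ is a cyclic module if $\dim W\le2$ or $K\ge S_2$. Otherwise choose a unipotent $x\in S_2\setminus K$ with $\dim[W,x]\le2$; such elements generate $S_2$. The commutator of $x$ with each summand is a cyclic $S_1$-module, and Lemma \ref{l:mod}(1) applies. When $Z\ne Q'$ there is only one summand, and $Z/Q'$ is irreducible. So $m(Q,A)\le2$.

By symmetry, this also covers linear type $P_k$ with $\dim W\ge2$ and $K\ge S_2$.

\smallskip
\emph{Case 4: $k\ge2$ and $K\not\ge S_1$.} As $M$ contains no Borel subgroup, the stabiliser of $U$ in $K$ is irreducible on $U$. Its projective image is all of, or maximal in, that of the stabiliser in $L$. So Lemma \ref{l:lin} applies to it.

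We claim that $z(K,A)\le2$. If $W=0$, this is Lemma \ref{l:lin}(1). If $W\ne0$, then $K\cap S_1$ acts faithfully on $A$ by Clifford's Theorem, and Lemma \ref{l:sub}(3) applies unless $K\cap S_1=1$. In that case $S_1$ is simple, so $K\cong L/S_1$ is insoluble. It is then an extension of the insoluble group $S_2$ by a $p'$-by-thin group, and the claim follows from Lemma \ref{l:sub}.

It remains to show that $m(Q,A)\le2$. Put $K_1=K\cap\ov\Delta$. It is absolutely irreducible on $U$ unless $|U|=4$. Since $KS_1=L$, it is also absolutely irreducible on $W$ whenever $S_2$ is non-abelian. If $|U|=4$ and $S_2$ is abelian, then $|Q/Q'|\le16$ and we are done. Otherwise we apply Lemma \ref{l:mod}(2) to the preimage of $K_1$ in $\Delta$.

Consider linear type $P_k$ with $\dim W=1$. The group $K_1$ induces all $n$th powers of scalars on $Q$ if $q\geq4$. So $2^e-1\le n$, and $m\le e/k\le1$. If $\dim W\ge2$, then $K$ contains neither $S_i$, so $S_1$ and $S_2$ have a common non-trivial quotient and $n=2k$.

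In all remaining cases $C$ is defined. Over $\ov\F_q$, the module $Q/Q'$ has a series with at most two factors, each a quotient of a tensor product whose larger factor is irreducible. On these, $K_1$ induces scalars generating $\F_q$, except possibly when $q=9$ and $Q$ is abelian. In that case there is a single factor and $e\le2$. So $m\le2$.

\smallskip
\emph{Case 5: $k=1$ and $\dim W\ge2$.} If $K\ge S_2$, then $Q=[Q,S_2]$ and $Q/Z$ has at most two composition factors, so $z\le2+2$. Let $K\not\ge S_2$. If $S_2=\SU_3(2)$, then $K$ contains $Z(S_2)\le\Phi(S_2)$, and $z\le1+3$.

Otherwise $S_2$ is generated by long root elements $x$, and $[Q/Z,x]$ has $\F_q$-dimension at most $2$. Since $K\ge C$ or $q\le3$, Lemma \ref{l:mod}(1) gives $m(Q/Z,A)\le2$. If $q\ge4$, then $C$ acts non-trivially on $A$, and $z\le1+2+1$. So $q\le3$. Then $m(Z/Q',A)=0$, and it suffices to show that $z(K,A)\le2$.

Suppose that $K\cap\ov\Gamma$ is irreducible on $W$. Then $K\cap S_2\ne1$ acts faithfully on $A$, and Lemma \ref{l:sub}(3) applies. If $K$ is the stabiliser of a non-singular vector with $q=2$, then it is almost simple up to a factor $C_2$.

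Otherwise $K$ is the stabiliser of a decomposition $W=W_1\oplus W_2$, which is orthogonal if there is a form. We may assume that the $2$-generated groups $\Omega(W_i)$ act trivially on $A$. As $A$ occurs in $Q/Z$, one of them, say $\Omega(W_1)$, is trivial. The relevant $p$-chief factors of $K$ then lie in $\Omega(W_2)$, and $K$ interchanges the two factors of this group if it is $\Omega_4^+(3)$. So $\delta_K(A)\le1$ and $z(K,A)\le2$.
\end{proof}

\subsection{Class $\C_6$}

Here $H$ has a minimal normal subgroup $N$ of order $r^{2m}$. If $|N|\le9$, then $H$ is standard. Otherwise $H/N$ is cyclic-by-standard, so we may assume that $M\ge N$ and $m(N,A)>0$. Put $K=M/N$.

If $r$ is odd, then $\Sp_{2m}(r)\le H/N\le\GSp_{2m}(r)$, and $K$ contains the Frattini element $-1$. So $z(K,A)=1$. Also $m(N,A)\le1$, by Lemma \ref{l:mod}(1) with a transvection if $K\not\ge\Sp_{2m}(r)$. If $|N|=16$, then $K\le\Sym(6)\times C_2$ has at most one non-trivial $2$-chief factor, so $z\le2+2$.

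Otherwise, modulo a central subgroup of order at most $2$, the group $H/N$ is $\Sp_{2m}(2)$, $\Omega_{2m}^\pm(2)$ or $\Or_{2m}^\pm(2)$ with $m\ge3$. We may assume that $K$ is maximal in this group. Now $z(M,A)\le z(K,A)+m(N,A)=z(N{:}K,A)$. The split extension $N{:}K$ is a quotient of a maximal subgroup of $P_1$ in the corresponding group of dimension $2m+2$. So it has no bad module, by Proposition \ref{p:par}.

\subsection{Groups with exceptional automorphisms}\label{ss:graph}

\begin{prop}
If $G_0=\PSp_4(q)$ with $q=2^f\ge4$ and $G\not\le\ov\Gamma$, then $H$ is good.
\end{prop}

\begin{proof}
The group $G/G_0$ is cyclic. By \cite[Table 8.14]{BHR}, $H_0$ is $\Sp_4(q_0)$, $\mathrm{Sz}(q)$, $(q\pm1)^2{:}D_8$, $(q^2+1){:}4$, or a Borel subgroup $UT_0$. Corollary \ref{c:easy} and Lemma \ref{l:thin} leave only the last case with $\ell=2$, where we need $m(M\cap U,A)\le3$.

The torus $T_0$ has four composition factors on $U$, and two on $U/\Phi(U)$. So we may assume that $M\ge U$ and that $T_1=M\cap T_0$ is proper. Then $T_1\ge T_0^s$ for a prime $s$, and $M$ interchanges the two simple root groups.

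If $m>3$, then as in Case 2 above both simple roots map $T_1$ to the subgroup of index $s$, and $f$ is odd. So $T_1=T_0^s$, and $H$ is irreducible on $T_0/T_0^s$. But $2$ has odd order modulo $s$, and so is a square. A generator of $\Out(G_0)$ squares to the scalar $2$ on $T_0/T_0^s$, and therefore has an eigenvector. This is a contradiction.
\end{proof}

For triality we first treat a configuration which arises twice.

\begin{lemma}\label{l:A1}
Let $j\in\{3,4\}$. Let $Y$ have a cyclic normal subgroup $Z$, of order at most $2$ if $j=4$ or $q\le3$, such that
\[
\PSL_2(q)^j\le Y/Z\le(\PGL_2(q)\wr\Sym(j))\langle\phi\rangle,
\]
where $\phi$ is a field automorphism acting diagonally. Suppose that $Y$ induces at least $\Alt(j)$, and that its base group induces $\PGL_2(q)$ on each factor. Then $Y$ is good and has no bad module.
\end{lemma}

\begin{proof}
Let $K$ be $Y$ or a maximal subgroup, and let $A$ be bad. Suppose that $q\ge4$. Subgroups of $(C_2\wr\Sym(j))\times C_f$ have $z\le2$, except that $z\le3$ when $j=4$ and $\ell=2$. Let $K_0$ be the intersection of the image of $K$ with $\PSL_2(q)^j$. For $T=\PSL_2(q)$ we have $d_2(R_0)\le2$, and $d_\ell(R_0)\le1$ for odd $\ell$.

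So for odd $\ell$ each of $K_0$ and $Z$ contributes at most $1$. For $\ell=2$, the group $Z$ contributes nothing and $m(K_0,A)\le2$. If also $j=4$ and $K_0$ is not perfect, then the stabiliser of a factor supplements a normal $2$-subgroup modulo $K_0$. It is therefore irreducible on $A$, and $m(K_0,A)\le1$. In all cases $z\le4$.

Now let $q\le3$. We may take $Z=1$ and $Y\le\Sym(q+1)\wr\Sym(j)$. Let $\ell=3$. A Sylow $3$-subgroup of $Y$ is $(C_3\wr C_3)\times C_3^{j-3}$. It has an elementary abelian section of order $81$ only if $j=4$, and the section is then the base group. So $\dim A=1$ and $|Y:K|$ is a power of $3$. Then a $2$-element of $K$ permutes the four factors non-trivially, and does not act as a scalar on this section.

Let $\ell=2$, and put $N=O_2(\PSL_2(q)^j)$. The group $K$ has at most $j$ non-trivial $2$-chief factors in $N$, and at most $j-2$ outside it. So $\dim A=1$, $q=3$ and $m(K\cap N,A)\ge2$. As $N$ is minimal normal in $Y$, we have $K\ge N$. A subgroup of $\Sym(12)$ has no section $C_2^8$, so $j=4$. If $K$ is transitive on the factors, then a stabiliser has index $4$ and is non-trivial on $A$, so $m(N,A)\le1$. Otherwise $K$ contains the base group, which induces $\Sym(3)$ on each factor of $N$, so $m(N,A)=0$.
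\end{proof}

\begin{prop}
If $G_0=\POmega_8^+(q)$ and $G$ induces a graph symmetry of order $3$, then $H$ is good.
\end{prop}

\begin{proof}
By \cite{K} (see also \cite[Table 8.50]{BHR}), either $H_0$ is almost simple, or $H$ has one of the types
\[
\GL_3^\pm(q)\times\GL_1^\pm(q),\ \ \Or_2^-(q^2)^2,\ \ [2^9].\SL_3(2),\ \ \Or_2^\pm(q)\wr\Sym(4),\ \ \Or_4^+(q)\wr\Sym(2),\ \ P_2,\ \ P_{1,3,4}.
\]
Suppose that $A$ is a bad module for $M$. If $H_0$ is almost simple and is not $\PGL_3^\pm(q)$, then $H/E\le\Sym(4)\times C_f\times C_2$, and Corollary \ref{c:easy} applies. Type $\Or_4^+(q)\wr\Sym(2)$ is Lemma \ref{l:A1} with $j=4$.

\smallskip
\emph{Types $\PGL_3^\pm(q)$ and $\GL_3^\pm(q)\times\GL_1^\pm(q)$.} Suppose that $E\ne1$. The group $H/E$ is an extension of an abelian group of rank at most $2$ by a cyclic-by-thin group. So $z\le2+2$ if $M\ge E$.

Otherwise $M$ contains the soluble group $C=C_H(E)$, and $H/C$ is standard. In the first type $C\le\Sym(3)$. In the second, $C$ is an extension of a subgroup $D$ of a $2$-dimensional torus by a subgroup of $\Sym(3)$. Triality does not act as a scalar on a quotient $C_\ell^2$ of $D$. The element $-1$ of the Weyl group inverts $D$ and centralises $C/D$. So $m(C,A)\le1$, and $z\le3+1$.

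If $E=1$, then $q=2$ and $H$ has a subgroup $3^{1+4}{:}\GL_2(3)$ of index at most $2$. So $\ell=3$. An involution of $\SU_3(2)$ is central and Frattini modulo $O_3(H)$, so $M$ contains a conjugate $\tau$ of it. Of the six composition factors of order $3$ in $H$, the element $\tau$ inverts two and centralises four. These four cannot all be complemented factors of $M$, since $C_{O_3(H)}(\tau)=3^{1+2}$ is non-abelian.

\smallskip
\emph{Type $\Or_2^-(q^2)^2$.} Here $H_0=(D_{2h}\times D_{2h}).2^2$ with $(h,6)=1$. So $\delta\le3$ for every relevant module.

\smallskip
\emph{Type $[2^9].\SL_3(2)$.} The group $O_2(H_0)$ has three chief factors of order $8$, and $M_0$ maps onto $\SL_3(2)$, $\Sym(4)$ or $7{:}3$. So $M_0$ has cyclic Sylow subgroups of odd order, and $d_2(M_0)\le4$. It has at most four non-trivial $2$-chief factors, none of which gives a $1$-dimensional module. Thus $M_0$ has no bad module, so it acts trivially on $A$, and $z\le2+2$.

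\smallskip
\emph{Type $\Or_2^\pm(q)\wr\Sym(4)$.} Here $H$ normalises a maximal torus $D$ of the inner-diagonal group. It acts on $D$ through $W=W(F_4)$ and field automorphisms. Put $K=M/(M\cap D)$. This group contains $-1\in\Phi(W(D_4))$, and $K/\langle-1\rangle$ embeds in $(\Sym(4)\wr\Sym(2))\times C_f$. So $z(K,A)\le3$, and hence $m(M\cap D,A)>1$.

If $\ell$ is odd, then $-1$ acts non-trivially on $A$, so $z(K,A)=1$. Also $K$ has index at most $16$ in $H/(H\cap D)$, so it contains a $2$-element of $W(D_4)$ other than $\pm1$. This element is not scalar on a section of rank $4$, so $z\le1+3$.

If $\ell=2$, then $\dim A=1$, $m(M\cap D,A)=2$ and $\delta_K(A)=2$. So an element of order $3$ in $W$ has no fixed points on the $2$-torsion of $D$, nor on $O_2(W)/\langle-1\rangle$. The first condition places it in one factor of $\SL_2(3)\circ\SL_2(3)\le W$. It then centralises the other factor, contradicting the second condition.

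\smallskip
For the two parabolic types use the notation $Q,L,K$ of Section \ref{ss:par}, and let $S\unlhd L$ be the product of the groups $\SL_2(q)$.

\emph{Type $P_2$.} Lemma \ref{l:A1} applies to $L$ with $j=3$. So $\ell=p$ and $m(M\cap Q,A)>0$, and $M$ contains no Borel subgroup by Lemma \ref{l:borel}. If $M\not\ge Q$, then $M\cap Q=Z(Q)$ is a single chief factor and $z(L,A)\le3$.

So let $M\ge Q$. The module $Q/Q'$ is the tensor product of the three natural modules. If $K\ge S$, then $z\le2+1$. Otherwise $K$ contains the central torus, which induces all scalars on $Q/Q'$. Thus $z(K,A)=1$ for $q>2$, and $z(K,A)\le2$ for $q=2$. Either the inner-diagonal part of $K$ is absolutely irreducible on a natural module, or $q=2$ and $K\ge3^3$. In the first case $m\le2$ by Lemma \ref{l:mod}(2). In the second the weights are distinct, and $m\le1$.

\smallskip
\emph{Type $P_{1,3,4}$.} Here $S=\SL_2(q)$. The group $L/S$ is an extension of an abelian group $D$ of rank at most $3$ by a subgroup of $\Sym(3)\times C_f$. The odd part of $D$ is a permutation module, and its submodules are $2$-generated under triality. So a subgroup of $L/S$ has $z\le2+2$ if it induces triality, and $z\le1+3$ if not. Moreover $z(L/S,A)\le3$, and all subgroups have $z\le2$ if $q=3$. We have $m(K\cap S,A)\le1$, and this term vanishes if $K\ge S$ and $q\ne3$. Hence $z(K,A)\le4$.

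So again $\ell=p$, $m(M\cap Q,A)>0$, and $M$ contains no Borel subgroup. The three layers of $Q$ are a sum of three natural $S$-modules, a cyclic $L$-module centralised by $S$, and a natural $S$-module. If $A$ is trivial on $S\le K$, then $M\not\ge Q$ and $z\le z(L,A)+1\le3+1$. If $K\ge S$ and $S$ acts non-trivially, then $z\le3/2+2$. If $K\not\ge S$, then $K\cap S$ is irreducible on the natural module and $K$ permutes the three summands of $Q/Q'$ transitively, so $z\le3/2+1$.
\end{proof}

\section{Proof of Theorem \ref{main}: alternating groups}\label{s:alt}

Subgroups of $\Sym(8)$ are $4$-generated and $\Alt(6)\cong\PSL_2(9)$. So let $G$ be $\Alt(n)$ or $\Sym(n)$ with $n\ge9$. We show that each $H$ in the O'Nan--Scott Theorem is good.

\subsection{Intransitive and wreath-type subgroups}

If $H=(\Sym(a)\times\Sym(b))\cap G$, apply Proposition \ref{p:prod} to the intersections of $H$ with the two factors.

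Let $H=(\Sym(k)\wr\Sym(t))\cap G$. If $t\ge3$, then either the base group contains odd permutations, or the action is the product action with $k$ even and transpositions are even. So $H$ maps onto $\Sym(t)$, and Proposition \ref{p:wr} applies. If $t=2$, then $H$ is standard.

\subsection{Affine subgroups}

Let $H=N{:}L$ with $\SL_d(p)\le L\le\GL_d(p)$. By Corollary \ref{c:cyc} we may assume that $M=N{:}K$ and $m(N,A)>0$. If $K$ is irreducible, then $z\le3/2+1$.

Otherwise $K$ is the stabiliser of a subspace, of dimension $a$ and codimension $b$ say. The relevant $p$-chief factors of $M$ have orders among $p^a$, $p^b$ and $p^{ab}$, with one more of order $3$ for each of $a,b$ equal to $2$ when $p=3$. At most three of them have the same order, so $\delta\le3$.

\subsection{Diagonal type subgroups}

Let $E=T^k$. As in Lemma \ref{l:sym}, $H/E$ is $Y\times\Sym(k)$ with $Y\le\Out(T)$, or $k=2$. In either case $z(H/E,A)\le2$.

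Suppose that $M\ge E$. Then $M/E$ is an extension of a subgroup $Y_1$ of $\Out(T)$ by a group $J$ as in Lemma \ref{l:sym}. We have $d(Y_1)\le3$, and $d_\ell(Y_1)\le2$ for odd $\ell$. So $z\le2+2$.

If $M\not\ge E$, we need $m(M\cap E,A)\le2$. This follows from Lemma \ref{l:comp}(2) and (4), unless $\ell=2$, $k\ge3$ and $\Sym(k)$ acts non-trivially. In that case $\dim C_A(\Sym(k-1))\le\frac12\dim A$, so Lemma \ref{l:comp}(3) gives $m\le d(R_0)/2\le2$.

\section{Proof of Theorem \ref{main}: sporadic groups}\label{s:spor}

Corollary \ref{c:easy} covers the almost simple and metacyclic maximal subgroups. It also covers those which are extensions of their components by small groups, such as
\[
(2^2\times F_4(2)){:}2,\quad(\Sym(6)\times\Sym(6)).4,\quad2^2.{}^2E_6(2){:}\Sym(3),\quad(D_{10}\times\mathrm{HN}).2.
\]
For the other maximal subgroups, the computations in \cite[Section 7]{MC} give $d(M)\le4$, except when $G_0=\mathrm{Fi}_{22}$ and for one subgroup of the Monster.

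\begin{prop}
The subgroup $H=2^{5+10+20}.(\Sym(3)\times\SL_5(2))$ of the Monster is good.
\end{prop}

\begin{proof}
Let $K$ be the image of $M$ in $H/O_2(H)$. By Corollary \ref{c:easy} we may take $\ell=2$. As shown in \cite[Section 7.2]{MC}, the chief factors of $H$ in $O_2(H)$ are a natural module centralised by $\Sym(3)$, and at most three modules $\F_2^2\otimes Y$ with $Y$ irreducible of dimension $5$ or $10$.

Each of these is cyclic for $K$. Indeed, either $K\geq\SL_5(2)$, or $K$ contains $\Sym(3)$ together with a Borel subgroup or a Singer cycle. If $O_3(\Sym(3))$ lies in $K$ and acts non-trivially, then $z\le1+3$. Otherwise $z(K,A)\le2$, and either only the natural module contributes, or $K\ge\SL_5(2)$ and $m\le35/25$.
\end{proof}

\begin{prop}
If $G_0=\mathrm{Fi}_{22}$, then $H$ is good.
\end{prop}

\begin{proof}
By \cite{Atlas} and Corollary \ref{c:easy}, we may assume that $H=3^5{:}(2\times\PSU_4(2){:}2)$, or that $H_0$ is one of
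\begin{gather*}
2^{10}{:}\mathrm M_{22},\qquad2^6{:}\Sp_6(2),\qquad(2\times2^{1+8}){:}\PSU_4(2){:}2,\\
2^{5+8}{:}(\Sym(3)\times\Alt(6)),\qquad3^{1+6}{:}2^{3+4}{:}3^2{:}2.
\end{gather*}
The first group is isomorphic to $P_1$ in $\SO_7(3)$, so it is good. Suppose that $A$ is bad.

Let $H$ be $2$-local, and let $K$ be the image of $M$ in $H/O_2(H)$. Corollary \ref{c:easy} shows that $\ell=2$. Since $|G|_2\le2^{18}$, Lemma \ref{l:crown}(2) leaves two options. Either $\dim A=1$, so that $K$ has a non-trivial quotient of odd order; or $|A_0|=4$, $K$ induces $\Sym(3)$ on $A$, and $\delta\ge7$.

For $\mathrm M_{22}$, no $K$ has either kind of quotient. For $\Sp_6(2)$ we have $|O_2(H)|\le2^7$. Here the first option forces $K=\PSL_2(8){:}3$ and $\delta\le3$, while the second gives $\delta\le3+3$. For $\PSU_4(2){:}2$ only the second option arises, and $\delta\le4+2$.

In the fourth case, an element of order $5$ has centraliser of order $600$ in $G_0$. So $\Alt(6)$ has three $4$-dimensional composition factors and one trivial factor on $O_2(H)$. Hence $K\not\ge\Alt(6)$, and the second option holds. To reach $\delta=7$, the module $A_0$ must be the normal four-group of $K\cap\Alt(6)\cong\Sym(4)$. Moreover each $4$-dimensional factor must be a direct sum of two copies of $A_0$. This is impossible, as the four-group acts non-trivially on these factors.

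Finally let $H$ be the soluble $3$-local subgroup. The non-trivial $2$-chief factors of $M$ lie in $2^{3+4}$, so $\ell=3$. The group $2^{3+4}$ acts on $3^6$ as a subgroup of $Q_8^3$ with Frattini subgroup $Y=Z(Q_8^3)$; see \cite{PSS}. So $M$ covers $Y$. This group has three distinct non-trivial characters on $3^6$, each of multiplicity $2$, and it centralises the remaining three composition factors of order $3$. Hence $\delta\le3$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
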